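\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{The storage capacity of the Ising perceptron:\\
universality under the optimal moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity of the Ising perceptron converges to the Krauth--M\'ezard
constant $\alpha_\star\approx0.833$ when the patterns have i.i.d.\ centered
subgaussian entries. We show that finite variance is enough, and that no
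weaker moment condition is. The limit is in fact $\alpha_\star$ for every
centered law in the domain of attraction of the normal distribution. For
symmetric laws, the capacity agrees with the Gaussian capacity at all margins
if and only if the central limit theorem holds.

We also locate where universality ends. For symmetric entries with tail index
$p$ we find the order of the number of storable patterns for every $p>0$. It
is linear in the dimension $N$ exactly when $p>3/2$. For sparse $\pm1$
patterns with $d$ nonzero entries on average, the capacity tends to
$\alpha_\star$ exactly when $d-\frac12\log N-\log\log N\to\infty$, and we
compute the limit law in the critical window. Finally, independence of the
entries can be dropped: for example, the limit is $\alpha_\star$ for patterns
drawn uniformly from any isotropic unconditional convex body.
\end{abstract}

\section{Introduction}

Let the patterns $g^1,g^2,\ldots$ be i.i.d.\ random vectors in $\R^N$, and
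write $\Sigma_N=\{-1,+1\}^N$. For a threshold $h\in\R$, the solution set of
the Ising perceptron is
\[
 S_N^M(h)=\bigl\{x\in\Sigma_N:\ip{g^a}{x}\ge h\text{ for all }a\le M\bigr\}.
\]
Let $M_N(h)$ be the largest $M$ for which this set is nonempty, and put
$M_N=M_N(0)$. For $\pm1$ entries, Krauth and M\'ezard \cite{KM} predicted that
the capacity $M_N/N$ tends to an explicit constant
$\alpha_\star\approx0.833$.

For Gaussian patterns, the lower bound is due to Ding and Sun \cite{DS} and
the upper bound to Huang \cite{Huang}, each under a numerical hypothesis.
Shmalo \cite{Shmalo} verified both hypotheses. Sharpness of the threshold was
proved by Xu \cite{Xu} for $\pm1$ entries, and by Nakajima and Sun \cite{NS}
for subgaussian entries. The latter paper also proves universality within the
subgaussian class. The outcome is \cite[Theorem~1.1]{Shmalo}: $M_N/N\to
\alpha_\star$ in probability for i.i.d.\ subgaussian entries of mean zero and
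variance one. Later work includes a formula for the free energy at positive
temperature with Gaussian patterns \cite{OpenAI}, algorithms for independent
subgaussian entries \cite{ZS}, and universality of the \emph{online} threshold
of the symmetric perceptron under a fourth moment \cite{JL}. To our knowledge,
the class of \cite{NS} is the largest for which the capacity was known.

This paper replaces the subgaussian hypothesis by the weakest possible moment
condition.

\begin{theorem}\label{thm:main}
Let the entries of the patterns be i.i.d.\ copies of a nonconstant random
variable $\xi$ with $\E\xi=0$. If $\E\xi^2<\infty$, or more generally if
$L(t)=\E[\xi^2;|\xi|\le t]$ is slowly varying, then
\[
 M_N/N\to\alpha_\star\quad\text{in probability.}
\]
On the other hand, for every $\varphi:[0,\infty)\to[0,\infty)$ with
$\liminf_{t\to\infty}\varphi(t)/t^2=0$ there is a symmetric integrable $\xi$
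with $\E\varphi(|\xi|)<\infty$ for which $M_N/N\to0$ in probability along a
subsequence.
\end{theorem}

Four further theorems are stated in \S\ref{sec:statements}. They treat all
margins (with a converse), power tails, sparse patterns, and patterns with
dependent entries.

\begin{remark}[Status]
Our arguments use no computation. The computer-assisted theorem of
\cite{Shmalo} enters only through \eqref{eq:KM}, which identifies the Gaussian
capacity with $\alpha_\star$. We do not prove that $M_N/N$ converges for tail
indices in $(3/2,2)$. Our converse assumes symmetry and uses all margins, and
we do not know whether either restriction is needed.
\end{remark}

If violated constraints are merely penalized, universality follows from
Lindeberg's replacement method. The capacity asks that \emph{every} constraint
hold, so a vanishing fraction of atypical patterns can change it. This causes
three difficulties.

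First, one must bound the loss of entropy caused by one more hard constraint.
Talagrand \cite{Tal} introduced such estimates, and Nakajima and Sun \cite{NS}
extended them to subgaussian entries and derived universality from them. We
follow their overall plan, but need an estimate that survives without moment
bounds or a rate in the central limit theorem. We obtain it from a change of
measure which correlates a pattern with a sample from an arbitrary measure on
the cube and preserves both marginals (\S\ref{sec:one}).

Second, a single large entry can outweigh the rest of its pattern, and then no
estimate of this kind holds. We give each affected spin the sign of the
largest entry in its column. Only the other large entries of that column must
then be paid for, and they are much rarer (\S\ref{sec:large}). An entry of
normalized size $t$ with the wrong sign costs entropy $t^{p/(p-1)}$, while two
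such entries share a column with probability about $t^{-2p}$. The exponents
balance at $p=3/2$.

Third, for very sparse or dependent patterns these methods give only
approximate solutions, which have to be repaired (\S\ref{sec:repair}). In the
sparse case we use a closure argument of the kind familiar from random graph
coloring \cite{Luczak}. In the dependent case we use a linear program followed
by partial coloring. That combination was used by Li, Schramm and Zhou
\cite{LSZ}, and Zhang and Sun \cite[\S3]{ZS} use it to repair small deficits
when the entries are independent and subgaussian.

\section{The statements being proved}\label{sec:statements}

Let $a_N(\kappa)$ be a median of $M_N(\kappa\sqrt N)/N$ for standard Gaussian
patterns, and let $\Psi$ be the standard Gaussian upper tail. A union bound
over $\Sigma_N$ gives
\begin{equation}\label{eq:first}
 \limsup_{N\to\infty}a_N(\kappa)\le\frac{\log2}{\log(1/\Psi(\kappa))}.
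\end{equation}
The Gaussian case of \cite[Theorem~1.1]{Shmalo} gives
\begin{equation}\label{eq:KM}
 a_N(0)\to\alpha_\star .
\end{equation}
We call the patterns \emph{universal at scale} $b_N>0$ if
$M_N(\kappa b_N)/N-a_N(\kappa)\to0$ in probability for every $\kappa\in\R$.
By \eqref{eq:KM} this implies $M_N/N\to\alpha_\star$.

\begin{theorem}[All margins]\label{thm:margins}
Let the entries be i.i.d.\ copies of $\xi$. If $(\xi_1+\dots+\xi_N)/b_N$
converges in law to $N(0,1)$, then the patterns are universal at scale $b_N$.
If $\xi$ is symmetric, the converse holds.
\end{theorem}

\begin{theorem}[Power tails]\label{thm:tails}
Let the entries be i.i.d.\ copies of a symmetric $\xi$ with
$ct^{-p}\le\PP(|\xi|>t)\le Ct^{-p}$ for $t\ge1$, where $c,C,p>0$. If $p\ge2$,
then $M_N/N\to\alpha_\star$ in probability. If $p<2$, then $M_N/m_N$ and
$m_N/M_N$ are both tight, where
\[
 m_N=\begin{cases}
 N,&3/2<p<2,\\
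 N/\sqrt{\log N},&p=3/2,\\
 N^{p-1/2},&1<p<3/2,\\
 \sqrt N\log N,&p=1,\\
 \sqrt N,&0<p<1.
 \end{cases}
\]
\end{theorem}

\begin{theorem}[Sparse patterns]\label{thm:sparse}
Let the entries be i.i.d., equal to $+1$ and to $-1$ with probability $d/(2N)$
each and to $0$ otherwise, where $d=d(N)\in[1,N]$. Suppose that
$d-\frac12\log N-\log\log N\to z\in[-\infty,\infty]$. Then
\[
 \lim_{N\to\infty}\PP(M_N\ge\alpha N)=
 \begin{cases}
 \exp(-\alpha^2e^{-2z}/16),&0<\alpha<\alpha_\star,\\
 0,&\alpha>\alpha_\star.
 \end{cases}
\]
\end{theorem}

We write $X$ for the matrix with rows $X^a=g^a/b_N$, and
$M^X(\kappa)=M_N(\kappa b_N)$. The matrix with independent $N(0,1/N)$ entries
is denoted by $G$. We say that $X$ is \emph{asymptotically normal} if, for
every $t\in\R$,
\[
 \sup_{\theta\in[-1,1]^N}
 \Bigl|\E e^{it\ip{X^1}{\theta}}-e^{-t^2\|\theta\|_2^2/(2N)}\Bigr|\to0 .
\]
This is a form of the pointwise normality condition of Montanari and Saeed
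\cite{MS}. A random vector is \emph{isotropic} if it has mean zero and
identity covariance.

\begin{theorem}[Dependent entries]\label{thm:dependent}
Let $g^1$ be isotropic, and suppose that $X$ is asymptotically normal for
$b_N=\sqrt N$. Assume one of the following:
\begin{enumerate}
\item[(a)] $g^1$ is log-concave;
\item[(b)] for a constant $K$, we have
$\E e^{\ip{g^1}{\theta}}\le e^{K\|\theta\|_2^2}$ for all $\theta\in\R^N$, and
$\PP(\|g^1\|_2^2<N/K)=o(1/N)$.
\end{enumerate}
Then the patterns are universal at scale $\sqrt N$.
\end{theorem}

For example, let $g^1$ be isotropic and uniform on a convex body that is
unconditional, that is, invariant under coordinate reflections. Klartag
\cite{Klartag} showed that for a unit vector $u$ the Kolmogorov distance from
$\ip{g^1}{u}$ to $N(0,1)$ is at most $C\sum_iu_i^4$. Hence $X$ is
asymptotically normal, and $M_N/N\to\alpha_\star$.

Below, $c$ and $C$ are positive constants that do not depend on $N$ and may
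change from line to line. We use the classical criterion for the central limit
theorem \cite[Ch.~XVII]{Feller}. If the entries of $X$ are i.i.d.\ copies of a
variable $X_0$, whose law may depend on $N$, then a row sum converges in law to
$N(0,1)$ if and only if, for all $\varepsilon>0$,
\begin{equation}\label{eq:clt}
 N\PP(|X_0|>\varepsilon)\to0,\quad
 N\E[X_0;|X_0|\le1]\to0,\quad
 N\E[X_0^2;|X_0|\le1]\to1 .
\end{equation}
In that case $\E e^{iuX_0}=1-u^2/(2N)+o(1/N)$ uniformly for bounded $u$, so
$X$ is asymptotically normal.

\section{The cost of one constraint}\label{sec:one}

Let $\chi(y)=\max(-1,\min(y,1))$. Fix $r\in(1,2]$, put $s=r/(r-1)$, and let
$1\le n\le N$. A random variable $Y_0$, depending on $N$, is
\emph{$(r,n)$-spread} if $|Y_0|\le1$ and, for a constant $K\ge1$,
\[
 N|\E Y_0|\le K,\qquad N\E Y_0^2\le K,\qquad
 N\Var\chi(\lambda Y_0)\ge\frac{\min(\lambda^r,n)}{K}\quad(\lambda\ge1).
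\]
In this section $Y,Y^1,Y^2,\ldots$ are independent vectors, each consisting of
$N$ independent copies of such a variable. We fix $\delta>0$, and constants
depend only on $\delta,r,K$.

\begin{lemma}[One constraint]\label{lem:one}
Let $\nu$ be a probability measure on $\Sigma_N$ whose atoms have mass at most
$e^{-\delta N}$. For $t\in\R$ put $W=-\log\nu\{x:\ip Yx\ge t\}$. Then
\[
 \PP(W>w)\le C\exp(-w^{1/s}/C)\qquad\text{for }C(1+t_+)^s\le w\le n .
\]
\end{lemma}

\begin{proof}
Put $\lambda=w^{1/r}$ and $v=N\Var\chi(\lambda Y_0)\ge w/K$. With
$\theta=\sqrt{w/(Kv)}\le1$, define
\[
 \tau(y)=\tfrac\theta4\bigl(\chi(\lambda y)-\E\chi(\lambda Y_0)\bigr).
\]
Since $\chi$ is nondecreasing and $1$-Lipschitz, the covariance of
$\lambda Y_0$ and $\chi(\lambda Y_0)$ is at least $\Var\chi(\lambda Y_0)$.
Hence $|\tau|\le\frac12$, $\E\tau(Y_0)=0$, and
\begin{equation}\label{eq:tau}
 N\E\tau(Y_0)^2\le\frac w{16},\qquad
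 N\E[Y_0\tau(Y_0)]\ge\frac{\theta^2v}{4\lambda}=\frac{w^{1/s}}{4K}.
\end{equation}

For $x$ in the support of $\nu$, let $m_i(x)$ be the conditional mean of the
$i$th spin under $\nu$, given $x_1,\dots,x_{i-1}$. Set
\[
 \Lambda(x,y)=\prod_{i=1}^N\bigl(1+(x_i-m_i(x))\tau(y_i)\bigr).
\]
Every factor lies in $[0,2]$. Integrating out $x_N,\dots,x_1$ in turn shows
that $\int\Lambda(x,y)\dd\nu(x)=1$ for every $y$. Also $\E\Lambda(x,Y)=1$ for
every $x$. Thus $Q=\Lambda\cdot(\nu\otimes\PP)$ is a coupling of $\nu$ and the
law of $Y$. Under $Q$, given $x$, the $Y_i$ are independent, the variance of
$\ip Yx$ is at most $2K$, and by \eqref{eq:tau} its mean is at least
\[
 -K+\frac{R(x)}N\cdot\frac{w^{1/s}}{4K},\qquad
 R(x)=\sum_i\bigl(1-x_im_i(x)\bigr).
\]

Let $I(x)=\{i:x_i\ne\sgn m_i(x)\}$, with $\sgn0=1$. Then $R(x)\ge|I(x)|$.
Moreover $I(x)$ determines $x$, one coordinate after another. Choose
$\rho=\rho(\delta)>0$ so that $\{1,\dots,N\}$ has at most $e^{\delta N/2}$
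subsets of size at most $\rho N$. Then $\nu(R\le\rho N)\le e^{-\delta N/2}$.
If $R(x)>\rho N$ and $w\ge C(1+t_+)^s$, the conditional mean exceeds $t$ by
$cw^{1/s}$. Writing $H=\{\ip Yx\ge t\}$, Bernstein's inequality gives
\[
 Q(H^c)\le e^{-\delta N/2}+\exp(-cw^{1/s}).
\]

The event $E=\{W>w\}$ depends only on $Y$, and
$(\nu\otimes\PP)(E\cap H)\le e^{-w}$ by the definition of $W$. By
\eqref{eq:tau}, the integral of $\Lambda^2$ against $\nu\otimes\PP$ is at most
$(1+4\E\tau(Y_0)^2)^N\le e^{w/4}$. So $Q(E\cap H)\le e^{-3w/8}$ by the
Cauchy--Schwarz inequality. The lemma follows from
$\PP(E)=Q(E)\le Q(H^c)+Q(E\cap H)$.
\end{proof}

We use this estimate to turn penalties into hard constraints, one row at a
time.

\begin{lemma}[Hardening]\label{lem:hard}
Let $A\subset\Sigma_N$ be nonempty. For $a\le M$ let $t_a\in\R$ and
$\beta_a\in[0,2n]$, and suppose that $T_a:=(1+(t_a)_+)^s\le n/C$. Put
\[
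 Z=\sum_{x\in A}\exp\Bigl(-\sum_{a\le M}\beta_a\one\{\ip{Y^a}x<t_a\}\Bigr),
 \qquad
 \mathcal V=\min_{x\in A}\#\{a\le M:\ip{Y^a}x<t_a\}.
\]
Then for every $k\ge1$, with the convention $T_a^2/0=\infty$,
\begin{equation}\label{eq:hard}
 \PP(Z\ge e^{2\delta N},\ \mathcal V\ge k)
 \le\frac CN\sum_{a\le M}\min\Bigl(T_a,\frac{T_a^2}{\beta_a}\Bigr)
 +\frac{CM}k\exp(-n^{1/s}/C).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_a$ be the partition function with $\beta_1,\dots,\beta_a$ raised to
$2n$, so that $Z_0=Z$. Let $Z_a'\ge Z_{a-1}$ be obtained from $Z_a$ by deleting
row $a$, and let $\nu_a$ be the corresponding Gibbs measure. Both $Z_a'$ and
$\nu_a$ are independent of $Y^a$. On the event $E_a=\{Z_a'\ge e^{\delta N}\}$
the atoms of $\nu_a$ are at most $e^{-\delta N}$.

Write $q=e^{-W}=\nu_a\{\ip{Y^a}x\ge t_a\}$ and $\widehat W=\min(W,2n)$. Then
\[
 \Delta_a:=\log\frac{Z_{a-1}}{Z_a}
 =\log\frac{q+(1-q)e^{-\beta_a}}{q+(1-q)e^{-2n}}
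 \le\min\bigl(\widehat W,e^{\widehat W-\beta_a}\bigr)
 \le\min\Bigl(\widehat W,\frac{1+2\widehat W^2}{\beta_a}\Bigr).
\]
For the last step, distinguish whether $\widehat W\le\beta_a/2$. Since
$\widehat W\le2\min(W,n)$, Lemma~\ref{lem:one} gives
\begin{equation}\label{eq:moments}
 \E[\widehat W^j;E_a]\le CT_a^j\qquad(j=1,2).
\end{equation}
If $Z\ge e^{2\delta N}$ and $\sum_a\Delta_a\one_{E_a}\le\delta N$, then by
induction every $E_a$ occurs and every $Z_a\ge e^{\delta N}$. Therefore
\begin{equation}\label{eq:markov}
 \PP(Z\ge e^{2\delta N},\ Z_M<e^{\delta N})
 \le\frac1{\delta N}\sum_a\E[\Delta_a;E_a],
\end{equation}
which is bounded by the first term of \eqref{eq:hard}.

Now consider the Gibbs measure of $Z_M$. It violates row $a$ with probability
at most $\min(1,e^{W-2n})$, where $W$ now refers to this final system with row
$a$ deleted. If $Z_M\ge e^{\delta N}$, the deleted system also has partition
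function at least $e^{\delta N}$. By Lemma~\ref{lem:one} with $w=n$,
\[
 \E[\mathcal V;Z_M\ge e^{\delta N}]\le M\bigl(e^{-n}+C\exp(-n^{1/s}/C)\bigr).
\]
Markov's inequality gives the second term of \eqref{eq:hard}.
\end{proof}

\section{The soft model}\label{sec:soft}

Fix $\alpha>0$ and let $M=\lceil\alpha N\rceil$. A \emph{large subcube} is a
sequence of sets $A\subset\Sigma_N$ obtained by fixing $o(N)$ spins. Put
\[
 Z_A^X(\beta,\kappa)=\sum_{x\in A}
 \exp\bigl(-\beta\,\#\{a\le M:\ip{X^a}x<\kappa\}\bigr),
\]
and omit $A$ when $A=\Sigma_N$. One row changes $\log Z^X_A$ by at most
$\beta$, so the Efron--Stein inequality gives
\begin{equation}\label{eq:var}
 \Var\log Z_A^X(\beta,\kappa)\le\beta^2M .
\end{equation}
The next lemma is the usual replacement argument; compare \cite{NS,MS}.

\begin{lemma}[Soft comparison]\label{lem:soft}
If $X$ is asymptotically normal and $A$ is a large subcube, then for fixed
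$\beta\ge0$ and $\kappa\in\R$,
\[
 \E\log Z_A^X(\beta,\kappa)=\E\log Z^G(\beta,\kappa)+o(N).
\]
Moreover $\kappa\mapsto\E\log Z^G(\beta,\kappa)$ is $e^\beta M$-Lipschitz.
\end{lemma}

\begin{proof}
For $x\in\Sigma_N$, let $\bar x\in A$ be obtained by overwriting the fixed
spins. Summing the weight of $\bar x$ over all $x\in\Sigma_N$ gives
$2^{o(N)}Z_A^X$. In this sum we replace $\ip{X^a}{\bar x}$ by $\ip{G^a}x$, one
row at a time. If $\nu$ is the Gibbs measure of the other rows and $F$ is the
set of $x$ violating row $a$, that row contributes
\[
 \log\bigl(1-(1-e^{-\beta})\nu(F)\bigr)
 =-\sum_{k\ge1}\frac{(1-e^{-\beta})^k}k\,\nu(F)^k
\]
to the logarithm. It therefore suffices to show, for fixed $k$ and uniformly in
$x^1,\dots,x^k$, that
\[
 \PP\bigl(\ip{X^1}{\bar x^l}<\kappa\text{ for all }l\bigr)
 -\PP\bigl(\ip{G^1}{x^l}<\kappa\text{ for all }l\bigr)\to0 .
\]
Pass to a subsequence along which the overlaps $\ip{x^l}{x^{l'}}/N$ converge.
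By the Cram\'er--Wold theorem, both random vectors converge to the same
Gaussian vector. Its marginals are standard, so it does not charge the
boundary of the orthant. This proves the first claim.

Moving the threshold of one Gaussian row by $\eta$ changes $\nu(F)$ by at most
$|\eta|$ in mean, and the row's contribution is an $e^\beta$-Lipschitz function
of $\nu(F)$. This proves the second claim.
\end{proof}

\begin{lemma}[Positive entropy]\label{lem:entropy}
Let $X'$ be asymptotically normal and let $\alpha'>\alpha$. Suppose that
$\PP(M^{X'}(\kappa)\ge\alpha'N)$ is bounded away from zero along a sequence of
$N$. Then there is $\delta>0$ with the following property. For every
$\beta\ge1$ there is $\eta\in(0,1)$ such that, along this sequence,
\[
 \PP\bigl(Z_A^X(\beta,\kappa+\eta)\ge e^{2\delta N}\bigr)\to1
\]
for every asymptotically normal $X$ and every large subcube $A$.
\end{lemma}

\begin{proof}
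There is $c=c(\kappa)>0$ such that, for large $N$, each $x$ satisfies a given
row of $X'$ with probability at most $e^{-c}$. Put
$\delta=c(\alpha'-\alpha)/5$. The first $M$ rows have at most
$Z^{X'}(\beta,\kappa)$ solutions. A union bound over them gives
\[
 \PP\bigl(M^{X'}(\kappa)\ge\alpha'N,\ Z^{X'}(\beta,\kappa)<e^{4\delta N}\bigr)
 \le Ce^{-\delta N}.
\]
So $\PP(Z^{X'}(\beta,\kappa)\ge e^{4\delta N})$ is bounded away from zero, and
\eqref{eq:var} gives $\E\log Z^{X'}(\beta,\kappa)\ge4\delta N-o(N)$. Choose
$\eta$ with $\alpha e^\beta\eta<\delta$. Lemma~\ref{lem:soft} gives
$\E\log Z_A^X(\beta,\kappa+\eta)\ge3\delta N-o(N)$, and we apply
\eqref{eq:var} once more.
\end{proof}

\section{The large entries}\label{sec:large}

Let $X$ be an $M\times N$ matrix of i.i.d.\ copies of $X_0$. Call an entry
\emph{large} if its modulus exceeds $1$, and put
$B_{ai}=X_{ai}\one\{|X_{ai}|>1\}$. Let $Y_0$ have the law of $X_0$ conditioned
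on $|X_0|\le1$. Form the matrix $Y$ by replacing each large entry with a fresh
copy of $Y_0$. Then $Y$ has i.i.d.\ entries and is independent of $B$.

A column containing a large entry is \emph{pinned}. Its \emph{winner} is its
first entry of largest modulus, and its other large entries are \emph{losers}.
Let $A$ be the subcube on which each pinned spin has the sign of its winner.
Let $D_a$ be the sum of the moduli of the losers in row $a$. Both $A$ and
$(D_a)$ are functions of $B$. For $x\in A$, the quantity $(X_{ai}-Y_{ai})x_i$
is nonnegative at a winner and at least $-2|B_{ai}|$ at a loser. Hence
\begin{equation}\label{eq:pin}
 \ip{X^a}x\ge\ip{Y^a}x-2D_a\qquad(x\in A).
\end{equation}

\begin{lemma}[Cost of the losers]\label{lem:losers}
Let $r\in(1,2]$ and $s=r/(r-1)$. Suppose that
$N\PP(|X_0|>t)\le\varepsilon t^{-r}$ for $t\ge1$, and that
$\varepsilon^2M\le N$. Then the expected number of pinned columns is at most
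$\varepsilon M$, and for $0<\gamma\le1$,
\[
 \PP\Bigl(\sum_aD_a^s>\gamma N\Bigr)
 \le\frac{C_r\,\varepsilon^2M^2J}{\gamma N^2},
 \qquad J=1+\int_1^Nw^{2-2r}\dd w .
\]
\end{lemma}

\begin{proof}
The first claim is a union bound. Put $\mu=\varepsilon^2M/N\le1$. Let
$\zeta_{ai}=|B_{ai}|$ if this entry is a loser, and $\zeta_{ai}=0$ otherwise.
For fixed $a$ these variables are independent. A loser above $t$ requires a
second entry above $t$ in its column, so
\[
 \sum_i\PP(\zeta_{ai}>t)\le\mu\min(1,t^{-2r})\qquad(t>0).
\]
Note that $2r/s=2r-2$. The probability that some $\zeta_{ai}^s$ exceeds $N$ is
thus at most $M\mu N^{2-2r}\le M\mu J/N$. For
$\zeta'_{ai}=\zeta_{ai}\one\{\zeta_{ai}^s\le N\}$, Rosenthal's inequality gives
\[
 \E\Bigl(\sum_i\zeta'_{ai}\Bigr)^s
 \le C\Bigl(\sum_i\E\zeta'_{ai}\Bigr)^s+C\sum_i\E(\zeta'_{ai})^s
 \le C\mu^s+C\mu J\le C\mu J .
\]
Sum over $a$ and apply Markov's inequality.
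\end{proof}

The quantity $J$ stays bounded exactly when $r>3/2$. We can now transfer
solvability from one model to another.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $X'$ be asymptotically normal, let $0<\alpha<\alpha'$, and suppose that
$\PP(M^{X'}(\kappa)\ge\alpha'N)$ is bounded away from zero along a sequence of
$N$. Let $X$ have i.i.d.\ entries $X_0=\xi/b_N$, where
$(\xi_1+\dots+\xi_N)/b_N$ converges in law to $N(0,1)$. Then for every
$\gamma>0$ there is $\eta>0$ such that, along the same sequence,
\[
 \liminf\PP\bigl(M^X(\kappa+\eta)\ge\alpha N\bigr)\ge1-\gamma .
\]
\end{lemma}

\begin{proof}
By \cite[\S XVII.5]{Feller}, the function $L$ is slowly varying,
$t^2\PP(|\xi|>t)=o(L(t))$, and $NL(b_N)\sim b_N^2$. In particular
$b_N=N^{1/2+o(1)}$, and $\E\xi=0$ by the law of large numbers. Take $r=7/4$.
Potter's bound $L(tu)\le Ct^{1/4}L(u)$, valid for $t\ge1$ and $u\ge u_0$, gives
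\[
 N\PP(|X_0|>t)\le\varepsilon_Nt^{-r}\quad(t\ge1),\qquad\varepsilon_N\to0 .
\]
Let $M=\lceil\alpha N\rceil$. By Lemma~\ref{lem:losers} there is a
deterministic $k_N=o(N)$ such that, with probability tending to one, at most
$k_N$ columns are pinned and $\sum_aD_a^s\le k_N$. We condition on any such
$B$.

Next we check that $Y_0$ is $(r,N)$-spread. Since $\xi$ takes both signs,
comparison with an independent copy gives
$\Var\chi(\lambda X_0)\ge c\,\E\chi(\xi/u)^2$, where $u=b_N/\lambda$. If
$u\ge u_0$, then
\[
 N\E\chi(\xi/u)^2\ge NL(u)/u^2\ge c\lambda^{r}
\]
by Potter's bound. If $u<u_0$, the left side is at least $cN$ by monotonicity.
Finally $\Var\chi(\lambda Y_0)\ge\Var\chi(\lambda X_0)-4\PP(|X_0|>1)$, and the
last term is $o(1/N)$. The variable $Y_0$ inherits \eqref{eq:clt}. This gives
the two remaining bounds, and shows that $Y$ is asymptotically normal.

Take $\delta$ from Lemma~\ref{lem:entropy}, fix $\beta\ge1$, and take the
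corresponding $\eta$. Apply Lemma~\ref{lem:hard} with $n=N$, $k=1$,
\[
 t_a=\kappa+\eta+2D_a,\qquad\beta_a=\beta\one\{D_a=0\}.
\]
Here $\max_aT_a=o(N)$. Also $Z\ge Z_A^Y(\beta,\kappa+\eta)$, which is at least
$e^{2\delta N}$ with probability $1-o(1)$. This is uniform in $B$, because
Lemma~\ref{lem:entropy} holds for every large subcube. If $D_a\ne0$, then
$D_a>1$ and $T_a\le CD_a^s$. So the right side of \eqref{eq:hard} is at most
$C/\beta+o(1)$, with $C$ independent of $\beta$. When $\mathcal V=0$,
\eqref{eq:pin} gives a solution for $X$ at margin $\kappa+\eta$. It remains to
take $\beta$ large.
\end{proof}

\section{Repairing an approximate solution}\label{sec:repair}

This section is needed only for Theorems~\ref{thm:sparse}
and~\ref{thm:dependent}. Throughout, $M=\lceil\alpha N\rceil$.

\emph{Sparse patterns.} A \emph{clash} is a pair of rows that each have exactly
one nonzero entry, in the same column and with opposite signs.

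\begin{lemma}[Local repair]\label{lem:local}
In the model of Theorem~\ref{thm:sparse}, let $\frac12\log N\le d\le\log^3N$.
The following holds with probability tending to one. If there is no clash, and
some $x\in\Sigma_N$ has $\ip{g^a}x\ge4$ for all but at most
$k_0=\lfloor N/\log^{50}N\rfloor$ rows, then $M_N\ge M$.
\end{lemma}

\begin{proof}
Consider the bipartite graph on rows and columns whose edges are the nonzero
entries. Call a row \emph{light} if its degree is at most $20$, and
\emph{heavy} otherwise. With probability tending to one:
\begin{enumerate}
\item[(i)] every row has degree at most $\log^4N$;
\item[(ii)] any $v\le N/\log^{40}N$ vertices span at most $1.1v$ edges;
\item[(iii)] no connected subgraph on at most $13$ vertices contains three
light rows, and no two light rows share two columns.
\end{enumerate}
Indeed, (i) is a Chernoff bound, and (ii) fails with probability at most
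$\sum_v(CN/v)^v(3vd/N)^{1.1v}=o(1)$. For (iii), a row is light with probability
at most $N^{-1/2+o(1)}$, even if boundedly many columns are ignored. So the
expected numbers of offending trees and of offending $4$-cycles are at most
$N^{-1/2+o(1)}$ and $N^{-1+o(1)}$.

For a set $U$ of rows, call a column \emph{shared} if it has at least two
neighbors in $U$. Put $m(U)=\sum_i(\deg_U(i)-1)_+$. There are at most $m(U)$
shared columns. If $|U|\le2k_0$, then (i) lets us apply (ii) to $U$ together
with its shared columns, and we get
\begin{equation}\label{eq:excess}
 m(U)\le\tfrac{11}9|U|.
\end{equation}

Start with $U=\{a:\ip{g^a}x<4\}$. As long as some other row meets at least
three columns adjacent to $U$, add it to $U$. Each step raises $m(U)$ by at
least $3$, so by \eqref{eq:excess} there are fewer than $k_0$ steps. Suppose
the rows of the final set $U$ have a common solution. Copy its values into $x$
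on the columns adjacent to $U$. Every other row sum falls by at most $4$, so
all rows are then satisfied.

It remains to show that a minimal unsatisfiable set $U$ of at most $2k_0$ rows
is a clash. By minimality, $U$ is connected through its shared columns. More
than half of the nonzero entries of each row of $U$ lie in shared columns,
since otherwise the unshared columns could be used to satisfy that row.

Suppose $U$ contains a heavy row. By (iii), every light row of $U$ is within
distance $4$ of a heavy row of $U$, and each heavy row is within distance $4$
of at most two light rows. So at least $|U|/3$ rows of $U$ are heavy, and more
than $10|U|/3$ edges join $U$ to shared columns. But there are at most
$2m(U)\le22|U|/9$ such edges, a contradiction. Thus all rows of $U$ are light.
By (iii), $U$ consists of two rows sharing one column. Each then has degree
one, and they form a clash.
\end{proof}

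\emph{Dependent entries.} Here we use two properties of the $M\times N$ matrix
$X$, with a constant $K_1\ge1$:
\begin{align}
 \|X^\top\lambda\|_1+\|\lambda\|_1&\ge\sqrt N\,\|\lambda\|_2/K_1
 &&\text{for all }\lambda\in\R^M,\label{eq:R1}\\
 \textstyle\sum_{i\in S}X_{ai}^2&\le K_1\sqrt{|S|/N}
 &&\text{for all }a\le M,\ S\subset\{1,\dots,N\}.\label{eq:R2}
\end{align}
The following deterministic lemma is a variant of the repair step in
\cite[\S3]{ZS}.

\begin{lemma}[Linear repair]\label{lem:linear}
Given $\alpha,K_1,\kappa$ and $\eta>0$, there is $\varepsilon>0$ such that the
following holds for large $N$. If $X$ satisfies \eqref{eq:R1} and
\eqref{eq:R2}, and some $x\in\Sigma_N$ has
$\sum_a(\kappa+\eta-\ip{X^a}x)_+^2\le\varepsilon^2N$, then $M^X(\kappa)\ge M$.
\end{lemma}

\begin{proof}
We use the partial coloring theorem of Lovett and Meka \cite{LM}, with its
accuracy parameter sent to zero by compactness. It states that if
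$v_j\in\R^m$, $y_0\in[-1,1]^m$, $c_j\ge0$ and $\sum_je^{-c_j^2/16}\le m/16$,
then some $y\in[-1,1]^m$ has at least $m/2$ coordinates equal to $\pm1$ and
satisfies $|\ip{v_j}{y-y_0}|\le c_j\|v_j\|_2$ for all $j$.

Apply it to the rows of $X$ and to the extra row $x/\sqrt N$, which also
satisfies \eqref{eq:R2}. If a point of $[-1,1]^N$ has $\rho N$ fractional
coordinates, one application halves their number and changes each row sum by at
most $C\rho^{1/4}\sqrt{\log(e/\rho)}\le C\rho^{1/5}$. By iteration, the point
can be rounded into $\Sigma_N$ with error at most $C\rho^{1/5}$ in every row.

Let $\gamma\in(0,1/2)$, $\varepsilon=\gamma^2/K_1$ and
$e_a=(\kappa+\eta-\ip{X^a}x)_+$. There is $w\in[-1,1]^N$ with
$\ip{X^a}w\ge e_a/\gamma^2-1$ for all $a$. Otherwise, separation would give
$\lambda\ge0$ with
$\|X^\top\lambda\|_1+\|\lambda\|_1<\ip\lambda e/\gamma^2$, contrary to
\eqref{eq:R1}. All row sums of $(1-\gamma^2)x+\gamma^2w$ are then at least
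$\kappa+\eta-C\gamma^2$.

Round $(1-\gamma)x+\gamma w$ to $y\in\Sigma_N$, with error at most $C$ in every
row. The extra row shows that $y$ differs from $x$ in at most $2\gamma N$
places. The point $(1-\gamma)x+\gamma y$ therefore has at most $2\gamma N$
fractional coordinates. Its row sums are within $C\gamma$ of those of
$(1-\gamma^2)x+\gamma^2w$. Rounding it gives a solution at margin
$\kappa+\eta-C\gamma^{1/5}$, and we take $\gamma$ small.
\end{proof}

\begin{lemma}\label{lem:regular}
Under (a) or (b) of Theorem~\ref{thm:dependent}, there is $K_1$ such that
\eqref{eq:R1} and \eqref{eq:R2} hold with probability tending to one.
\end{lemma}

\begin{proof}
Let $k=\lceil\rho N\rceil$ for a small constant $\rho$. Deleting the $k$
largest coordinates of a vector $v$ leaves Euclidean norm at most
$\|v\|_1/\sqrt k$. Hence \eqref{eq:R1} follows once we know that
$\|X\|_{\rm op}\le C$ and
\begin{equation}\label{eq:sparsevec}
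 \|X^\top\lambda\|_1\ge c\sqrt N\qquad
 \text{for all $k$-sparse unit vectors }\lambda .
\end{equation}

In case (a) we use three facts about isotropic log-concave vectors in $\R^N$.
First, $\|X\|_{\rm op}\le C$ with probability tending to one \cite{ALPT}.
Second, $\PP(\|g^1\|_4>CN^{1/4})\le\exp(-N^{1/4})$ \cite{Latala}, which gives
\eqref{eq:R2} by the Cauchy--Schwarz inequality. Third, their densities are
bounded by $C^N$ \cite{KL}. For a unit vector $\lambda$, the vector
$\sqrt NX^\top\lambda$ is isotropic and log-concave. So for small $c$,
\[
 \PP\bigl(\|X^\top\lambda\|_1\le2c\sqrt N\bigr)\le C^N(4cN)^N/N!\le e^{-N}.
\]
For small $\rho$, the $k$-sparse unit vectors have a $(c/C)$-net of size at
most $e^{N/2}$. This proves \eqref{eq:sparsevec}.

In case (b), a net in $\R^S$ shows that \eqref{eq:R2} fails for a given row and
a given set $S$ of size $j$ with probability at most $5^j\exp(-cK_1\sqrt{jN})$.
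For large $K_1$ a union bound proves \eqref{eq:R2}.

For fixed unit vectors $\lambda,\theta$ we have
$\PP(|\ip\lambda{X\theta}|>t)\le2e^{-cNt^2}$. Put
$\omega=\sqrt{\rho\log(e/\rho)}$. Nets then show that, with probability tending
to one, $\|X\|_{\rm op}\le C$ and all $k\times k$ submatrices have norm at most
$C\omega$. For unit vectors $\lambda,\mu$ with disjoint supports, conditioning
on $X^\top\mu$ gives
\[
 \PP\bigl(|\ip{X^\top\lambda}{X^\top\mu}|>t,\ \|X\|_{\rm op}\le C\bigr)
 \le2e^{-cNt^2}.
\]
Again by nets, these inner products are at most $C\omega$ in modulus for all
such pairs that are $k$-sparse.

Now let $\lambda$ be a $k$-sparse unit vector and $v=X^\top\lambda$. If $I$ is
a uniformly random set of rows, then
\[
 \|v\|_2^2=\sum_a\lambda_a^2\|X^a\|_2^2
 +4\,\E_I\ip{X^\top\lambda_I}{X^\top\lambda_{I^c}}\ge1/K-C\omega .
\]
The submatrix bound gives $\|v\|_2\le C\omega+\|v\|_1/\sqrt k$. For small
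$\rho$, these two inequalities imply \eqref{eq:sparsevec}.
\end{proof}

\begin{lemma}[Small deficits]\label{lem:deficit}
Let $X$ be asymptotically normal, with $\sqrt NX^1$ isotropic. If
$\PP(M^G(\kappa)\ge M)\ge\frac12$ along a sequence of $N$, then along that
sequence
\[
 \E\min_{x\in\Sigma_N}\sum_{a\le M}(\kappa-\ip{X^a}x)_+^2=o(N).
\]
\end{lemma}

\begin{proof}
Let $f(\beta)=N^{-1}\E\log Z^X(\beta,\kappa)$, so that $f(0)=\log2$. Fix a
large $\beta_1$. By \eqref{eq:var} and Lemma~\ref{lem:soft},
$f(\beta_1)\ge-o(1)$. The function $v=-f'$ is $1/N$ times the expected number
of rows violated by a Gibbs sample. For large $N$ we have
$\int_1^{\beta_1}v\le1$, so some $\beta\in[1,\beta_1]$ satisfies
$\beta v(\beta)\le1/\log\beta_1$.

Let $x$ be a Gibbs sample at this $\beta$, and put
$e_a=(\kappa-\ip{X^a}x)_+$. The Gibbs measure is at most $e^\beta$ times the
Gibbs measure with row $a$ deleted, which is independent of $X^a$. Uniformly in
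deterministic $y\in\Sigma_N$, the variable $\ip{X^a}y$ converges in law to
$N(0,1)$, and its second moment is one. Its square is therefore uniformly
integrable. Hence, uniformly in $T\ge0$,
\[
 \E[e_a^2;e_a>T]\le e^\beta\bigl(Ce^{-T^2/4}+o(1)\bigr).
\]
With $T^2=4\beta+4\log\log\beta_1$ we obtain
\[
 \frac1N\E\sum_ae_a^2\le T^2v(\beta)+\frac C{\log\beta_1}+o(1)
 \le\frac{C\log\log\beta_1}{\log\beta_1}+o(1).
\]
Let $\beta_1\to\infty$.
\end{proof}

\section{Outside the Gaussian domain of attraction}\label{sec:heavy}

In this section $\xi$ is symmetric. Two of the upper bounds rest on the
following observation. Suppose that at most one entry of each row is designated
as its \emph{head}, by a rule that depends only on the moduli of the entries.
Let $h_i$ be the largest $t$ such that column $i$ contains a head $\ge t$ and a
head $\le-t$, with $h_i=0$ if there is no such $t>0$. Let $\psi$ be
nondecreasing with $\psi(0)=0$. Suppose that, in any row with a head of modulus
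$t$, uniformly random signs on the other entries give a sum at least $t$ with
probability at most $e^{-\psi(t)}$. Condition on all moduli and on the signs of
the heads. Whatever $x$ is, in each column with $h_i>0$ it opposes a head of
modulus at least $h_i$, and these heads lie in distinct rows. A union bound
gives
\begin{equation}\label{eq:heads}
 \PP(M_N\ge M\mid\text{moduli and heads})
 \le2^N\exp\Bigl(-\sum_i\psi(h_i)\Bigr).
\end{equation}
Note also that changing one row changes at most two of the $h_i$.

\begin{lemma}[No weaker moment suffices]\label{lem:lacunary}
The second assertion of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
Replacing $\varphi(t)$ by $\varphi(t)+t$ takes care of integrability. Put
$t_0=N_0=1$. Using the hypothesis on $\varphi$, choose $t_k$ inductively so that
$N_k=\lceil t_k^2/(kt_{k-1})^2\rceil$ satisfies $N_k\ge2^kN_{k-1}$ and
$\varphi(t_k)\le2^{-k}N_k$. Let $\xi$ be symmetric with $\PP(|\xi|=t_k)=1/N_k$
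for $k\ge1$, and with the remaining mass on $\pm1$. Then
$\E\varphi(|\xi|)<\infty$.

Take $N=N_k$ and $M=\lceil\alpha N\rceil$ with $\alpha>0$. If a row has exactly
one entry of modulus at least $t_k$, let that entry be its head. A row has a
head with probability at least $c$. By bounded differences, with probability
tending to one at least $c(\alpha)N$ columns have $h_i\ge t_k$. By Hoeffding's
inequality, the other entries of a row with a head reach $t_k$ with probability
at most $\exp(-t_k^2/(2Nt_{k-1}^2))\le e^{-k^2/4}$. So \eqref{eq:heads} gives
$\PP(M_N\ge M)\to0$.
\end{proof}

\begin{lemma}[Upper bounds]\label{lem:tail-upper}
In Theorem~\ref{thm:tails} with $p<2$, the ratio $M_N/m_N$ is tight.
\end{lemma}

\begin{proof}
\emph{The case $p>3/2$.} A given $x$ satisfies a nonzero row with random signs
with probability at most $3/4$. A union bound gives $\PP(M_N\ge3N)\to0$.

\emph{The case $p<3/2$.} Let $\ell$ be $N^{1/p}$, $N\log N$ or $N$, according
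as $p<1$, $p=1$ or $p>1$. By truncation and Markov's inequality, the moduli of
$N-1$ entries sum to at most $C\ell$ with probability at least $1/2$. So with
probability at least $cN\ell^{-p}=c\sqrt N/m_N$, a row has an entry that
outweighs all its other entries together. Such a row forces a uniformly random
spin to take a uniformly random value. Among $vm_N$ rows there are at least
$cv\sqrt N$ such rows with probability tending to one. By the birthday problem,
they are consistent with probability at most $e^{-cv^2}+o(1)$.

\emph{The case $p=3/2$.} Divide the entries by $N^{2/3}$. Let
$y_1\ge y_2\ge\cdots$ be the ordered moduli of $N-1$ entries. Then
\[
 \PP(y_j>Kj^{-2/3})\le\binom Nj(CK^{-3/2}j/N)^j\le(eCK^{-3/2})^j.
\]
Fix $K$ so that $y_j\le Kj^{-2/3}$ for all $j$ with probability at least $1/2$.
Call an entry a head if its modulus is at least $6K$ and the rest of its row
satisfies these bounds. For $t\ge6K$ and $j=\lfloor(t/6K)^3\rfloor$, the bounds
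give $\sum_{l\le j}y_l\le t/2$ and $\sum_{l>j}y_l^2\le3K^2j^{-1/3}$. By
Hoeffding's inequality we may take $\psi(t)=ct^3$.

Let $M=\lceil vN/\sqrt{\log N}\rceil$. Looking for a positive head in the first
half of the rows and a negative head in the second half gives
$\PP(h_i>t)\ge c(M/N)^2t^{-3}$ for $t\ge6K$. Thus
$\sum_i\min(h_i,N^{1/10})^3$ has mean at least $cv^2N$. Its variance is at most
$CMN^{3/5}$ by the Efron--Stein inequality. For large $v$, \eqref{eq:heads}
gives $\PP(M_N\ge M)\to0$.
\end{proof}

\begin{lemma}[Lower bounds]\label{lem:tail-lower}
In Theorem~\ref{thm:tails} with $p<2$, the ratio $m_N/M_N$ is tight.
\end{lemma}

\begin{proof}
\emph{The case $p>1$.} Take $X_0=\xi/N^{1/p}$ and $r=p$ in \S\ref{sec:large}.
The tail bounds give $L(u)\asymp u^{2-p}$ for $u\ge u_0$. Hence
$N\E Y_0^2\le C$, and $\E Y_0=0$ by symmetry. If $u=N^{1/p}/\lambda\ge u_0$, then
\[
 N\Var\chi(\lambda Y_0)=N\E\chi(\lambda Y_0)^2\ge NL(u)/u^2\ge c\lambda^p.
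\]
The left side increases with $\lambda$, so $Y_0$ is $(p,N)$-spread.

Let $M=\lceil\gamma N/\sqrt J\rceil$ with $\gamma$ small, and note that
$N/\sqrt J\asymp m_N$. By Lemma~\ref{lem:losers}, with probability at least
$1-C\gamma$ at most $N/2$ columns are pinned and $\sum_aD_a^s\le\gamma N$.
Given such a $B$, apply Lemma~\ref{lem:hard} with $n=N$, $k=1$, $\beta_a=0$,
$t_a=2D_a$ and $\delta=\frac14\log2$. Here $Z=|A|\ge e^{2\delta N}$ and
$\sum_aT_a\le C\gamma N$. With \eqref{eq:pin}, this gives
$\PP(M_N<M)\le C\gamma+o(1)$.

\emph{The case $p\le1$.} Let $M=\lceil\gamma m_N\rceil$. In every column, give
$x_i$ the sign of an entry of largest modulus, breaking ties uniformly. Fix a
row and write its sum as $U+V$. Here $U=\sum_iU_i\ge0$ comes from the columns
that the row wins, and $V$ from the others. Given $U$ and the set of columns
won, $V$ is a sum of at most $N$ independent symmetric variables $V_i$ with
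$\PP(|V_i|>t)\le CMt^{-2p}$. The $U_i$ are i.i.d., and
$\PP(U_i>t)\ge ct^{-p}$ when $t^p\ge M$.

If $p<1$, truncation at $t$ and Chebyshev's inequality bound the conditional
probability of $\{V<-t\}$ by $CNMt^{-2p}$. Also
$\PP(U\le t)\le\exp(-cNt^{-p})$ for $t^p\ge M$. Therefore
\[
 \PP(U+V<0)\le e^{-cN/M}+CNM\,\E[U^{-2p};U^p>M]\le e^{-cN/M}+CM/N .
\]

If $p=1$, then $\min(U_i,N^{0.9})$ has mean at least $c\log N$ and second
moment at most $CN^{0.9}$. The lower tail bound for sums of nonnegative
variables gives $\PP(U<t)\le\exp(-cN^{0.1})$ for $t=c'N\log N$. Truncating the
$V_i$ at $t$ and taking fourth moments gives
\[
 \PP(V<-t)\le CNMt^{-2}+C(NMt^{-2}\log t)^2 .
\]

In both cases a union bound over the rows gives
$\PP(M_N<M)\le C\gamma^2+o(1)$.
\end{proof}

\section{Assembly}\label{sec:assembly}

Fix $\kappa$. By \eqref{eq:first}, in proving universality we may pass to a
subsequence along which $a_N(\kappa)\to a<\infty$.

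\emph{Upper bound.} Let $X$ be any asymptotically normal matrix, and let
$\alpha'>\alpha>a$. Suppose that $\PP(M^X(\kappa)\ge\alpha'N)$ does not tend to
zero. Apply Lemma~\ref{lem:transfer} with $X$ as the source and $G$ as the
target. It gives $\PP(M^G(\kappa)\ge\alpha N)>\frac12$ for infinitely many $N$,
contrary to the definition of $a_N(\kappa)$. So
$\PP(M^X(\kappa)\ge\alpha'N)\to0$. The argument also applies if $X$ is
asymptotically normal only along the subsequence considered.

\emph{Lower bound.} Let $0<\alpha<\alpha'<a$. Then
$\PP(M^G(\kappa)\ge\alpha'N)\ge\frac12$ for large $N$. If $X$ has i.i.d.\
entries $\xi/b_N$ obeying the central limit theorem, Lemma~\ref{lem:transfer}
with source $G$ gives $\PP(M^X(\kappa)\ge\alpha N)\to1$. This proves the first
part of Theorem~\ref{thm:margins}.

A nonconstant centered $\xi$ with $L$ slowly varying admits such a sequence
$b_N$ \cite[\S XVII.5]{Feller}. So Theorem~\ref{thm:main} follows from
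\eqref{eq:KM} and Lemma~\ref{lem:lacunary}. In Theorem~\ref{thm:tails} with
$p\ge2$ we have $t^2\PP(|\xi|>t)=o(L(t))$, so $L$ is slowly varying and
Theorem~\ref{thm:main} applies. The case $p<2$ is Lemmas~\ref{lem:tail-upper}
and~\ref{lem:tail-lower}.

\emph{The converse.} We first show that
\begin{equation}\label{eq:curve}
 \liminf_Na_N(1)>0,\qquad\liminf_Na_N(-v)\ge ce^{v^2/4}\quad(v>0).
\end{equation}
By what was just proved, we may use entries $\pm N^{-1/2}$, which are
$(2,N)$-spread. Apply Lemma~\ref{lem:hard} with $A=\Sigma_N$, $\beta_a=0$,
$k=1$ and $\delta=\frac12\log2$. The choice $t_a=1$ gives the first bound. For
$t_a=-v$, in the notation of that proof, Hoeffding's inequality gives
$\E(1-q)\le e^{-v^2/2}$. Also $W\le2(1-q)$ when $q\ge\frac12$. By
\eqref{eq:moments} and the Cauchy--Schwarz inequality,
$\E[\Delta_a;E_a]\le Ce^{-v^2/4}$. Using this in \eqref{eq:markov} gives the
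second bound.

Now let $\xi$ be symmetric and the patterns universal at scale $b_N$. Put
$S=(\xi_1+\dots+\xi_N)/b_N$. Every $\ip{X^a}x$ has the law of $S$, so
\[
 \PP(M^X(\kappa)\ge M)\le2^N\PP(S\ge\kappa)^M .
\]
With \eqref{eq:curve}, this gives $\limsup_N\PP(S<-v)\le Ce^{-v^2/4}$ and
$\liminf_N\PP(S\ge1)>0$. Thus $S$ is tight. Any subsequential limit is
symmetric, nondegenerate and infinitely divisible. An infinitely divisible law
with nonzero L\'evy measure has two-sided tails at least $e^{-Cv\log v}$ for
large $v$ \cite[Theorem~26.1]{Sato}. So the limit is $N(0,\sigma^2)$ with
$\sigma>0$.

Along that subsequence $X/\sigma$ is asymptotically normal. The upper bound
above gives $a_N(\kappa)\le a_N(\kappa/\sigma)+o(1)$ for every $\kappa$, and
hence $a_N(\kappa)\le a_N(\kappa/\sigma^j)+o(1)$ for every $j\ge1$. If
$\sigma<1$, take $\kappa=1$ and $j$ large. If $\sigma>1$, take $\kappa=-v$ with
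$v$ large, and then $j$ large. In either case \eqref{eq:first} and
\eqref{eq:curve} give a contradiction. So $\sigma=1$, which completes the proof
of Theorem~\ref{thm:margins}.

\emph{Sparse patterns.} Let $M=\lceil\alpha N\rceil$. A row has exactly one
nonzero entry with probability $\pi=d(1-d/N)^{N-1}$, and
$\sqrt N\pi\to e^{-z}/2$. The position and sign of that entry are uniform. By
the Poisson approximation in the birthday problem,
\[
 \lim_N\PP(\text{no clash})=\lim_N\exp\bigl(-(M\pi)^2/(4N)\bigr)
 =\exp(-\alpha^2e^{-2z}/16).
\]
A clash rules out solutions, which settles the case $z=-\infty$.

Otherwise $d\ge\frac12\log N$ for large $N$. With $b_N=\sqrt d$, the entries of
$X$ satisfy \eqref{eq:clt}. The upper bound and \eqref{eq:KM} then settle the
case $\alpha>\alpha_\star$. Let $\alpha<\alpha_\star$. The entries of $X$ are
$(2,d)$-spread, since $N\Var\chi(\lambda X_0)=\min(\lambda^2,d)$. Apply
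Lemma~\ref{lem:entropy} with $X'=G$ and $\kappa=0$, and then
Lemma~\ref{lem:hard} with $A=\Sigma_N$, $n=d$, $t_a=\eta$ and $\beta_a=\beta$.
With probability at least $1-C/\beta-o(1)$, there is an $x$ for which fewer than
$k=\lceil Ne^{-c\sqrt d}\rceil$ rows have $\ip{g^a}x<\eta\sqrt d$. If
$d\ge\log^3N$, then $k=1$ and $x$ is a solution. Otherwise $k\le k_0$ and
$\eta\sqrt d\ge4$ for large $N$, so Lemma~\ref{lem:local} gives a solution
unless there is a clash. Letting $\beta\to\infty$ proves
Theorem~\ref{thm:sparse}.

\emph{Dependent entries.} The upper bound was proved above. Let $0<\alpha<a$.
Lemma~\ref{lem:transfer}, with $G$ as both source and target, gives $\eta>0$
such that $\PP(M^G(\kappa+\eta)\ge\alpha N)\ge\frac12$ for large $N$. By
Lemma~\ref{lem:deficit} at margin $\kappa+\eta$ and Lemma~\ref{lem:regular},
the hypotheses of Lemma~\ref{lem:linear} hold with probability tending to one.
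Hence $\PP(M^X(\kappa)\ge\alpha N)\to1$, which proves
Theorem~\ref{thm:dependent}.

\begin{thebibliography}{99}

\bibitem{ALPT} R.~Adamczak, A.~Litvak, A.~Pajor and N.~Tomczak-Jaegermann.
Quantitative estimates of the convergence of the empirical covariance matrix in
log-concave ensembles. \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem{DS} J.~Ding and N.~Sun. Capacity lower bound for the Ising perceptron.
\emph{Probab. Theory Related Fields} (2025).

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its
Applications}, vol.~II, 2nd ed. Wiley, 1971.

\bibitem{Huang} B.~Huang. Capacity threshold for the Ising perceptron.
\emph{FOCS} 2024; arXiv:2404.18902.

\bibitem{JL} S.~Jo and T.~Lee. Exact universality of online discrepancy.
arXiv:2610.00103.

\bibitem{Klartag} B.~Klartag. A Berry--Esseen type inequality for convex bodies
with an unconditional basis. \emph{Probab. Theory Related Fields} 145 (2009).

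\bibitem{KL} B.~Klartag and J.~Lehec. Affirmative resolution of Bourgain's
slicing problem using Guan's bound. \emph{Geom. Funct. Anal.} 35 (2025).

\bibitem{KM} W.~Krauth and M.~M\'ezard. Storage capacity of memory networks with
binary couplings. \emph{J. Physique} 50 (1989).

\bibitem{Latala} R.~Lata{\l}a. Order statistics and concentration of $\ell_r$
norms for log-concave vectors. \emph{J. Funct. Anal.} 261 (2011).

\bibitem{LSZ} S.~Li, T.~Schramm and K.~Zhou. Discrepancy algorithms for the
binary perceptron. arXiv:2408.00796.

\bibitem{LM} S.~Lovett and R.~Meka. Constructive discrepancy minimization by
walking on the edges. \emph{SIAM J. Comput.} 44 (2015).

\bibitem{Luczak} T.~{\L}uczak. A note on the sharp concentration of the
chromatic number of random graphs. \emph{Combinatorica} 11 (1991).

\bibitem{MS} A.~Montanari and B.~Saeed. Universality of empirical risk
minimization. \emph{COLT} 2022.

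\bibitem{NS} S.~Nakajima and N.~Sun. Sharp threshold sequence and universality
for Ising perceptron models. \emph{SODA} 2023; arXiv:2204.03469.

\bibitem{OpenAI} OpenAI. The free energy of the Ising random perceptron.
Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press, 1999.

\bibitem{Shmalo} Y.~Shmalo. The storage capacity of the Ising perceptron:
verification of the outstanding numerical conditions. arXiv:2607.11010.

\bibitem{Tal} M.~Talagrand. Self-averaging and the space of interactions in
neural networks. \emph{Random Structures Algorithms} 14 (1999).

\bibitem{Xu} C.~Xu. Sharp threshold for the Ising perceptron model.
\emph{Ann. Probab.} 49 (2021).

\bibitem{ZS} D.~Zhang and H.~Sun. The regular algorithmic capacity of the binary
perceptron. arXiv:2612.20896.

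\end{thebibliography}

\end{document}
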